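\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{\textbf{Potts model on the anisotropic kagome lattice: strips of any width and a non-algebraic critical frontier}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $q$-state Potts ferromagnet on the kagome lattice, with one coupling on the horizontal lines and another on the remaining edges. We give the partition function of strips of any width in operator form, and find poles at roots of unity in the large-$q$ expansion of the dominant eigenvalue. Passing to infinite width, we prove that the critical frontier is not algebraic: no nonzero polynomial in $q$ and the two temperature variables vanishes on it. It is in fact differentially transcendental. For all but countably many large $q$, the critical curve at fixed $q$ is not algebraic either. The same holds for the diced lattice.\\

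Keywords: Potts model, exact results, kagome lattice, diced lattice, critical frontier.
\end{abstract}

\section{Introduction}\label{intro}

A central problem in the theory of the Potts model \cite{Potts,Wu82} is to locate its phase transition on a given lattice. With a coupling $J_{ij}>0$ on each edge of a graph $G$, the zero-field partition function is
\begin{equation}\label{FK}
Z=\sum_{\{\sigma_i\}}\prod_{\langle ij\rangle}(1+v_{ij}\delta_{\sigma_i\sigma_j})
=\sum_{G'\subseteq G}q^{k(G')}\prod_{\langle ij\rangle\in G'}v_{ij},
\qquad v_{ij}=e^{\beta J_{ij}}-1 .
\end{equation}
Here $G'$ is a spanning subgraph, whose edges are called open, and $k(G')$ is its number of clusters \cite{FK}. The last expression defines the random-cluster model for all real $q\ge1$. On an infinite periodic lattice an infinite cluster appears at a threshold $\beta_c$, which is the same for free and wired boundary conditions \cite[Ch.~5]{Grimmett}. The \emph{critical frontier} is the set of values $(q,\{v_{ij}\})$ at $\beta=\beta_c$.

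On the square, triangular and honeycomb lattices the frontier is given by a polynomial equation, even when the couplings depend on the direction \cite{Baxter73,Baxter78}. Wu \cite{Wu79} proposed such an equation for the kagome lattice with three directional couplings. It is very accurate, and it continues to arise from new approaches \cite{Peng}, but numerical work shows that it is not exact. Jacobsen and Scullard \cite{JS12} made it the first of a sequence of increasingly accurate critical polynomials. They point out that it is an outstanding question whether the algebraic character of the known frontiers extends to other lattices; see \cite{Scullard} for the same question in percolation.

Much of the exact information on the kagome lattice comes from strips. Alvarez, Canfora, Reyes and Riquelme \cite{ACRR} computed the partition function for widths $2$ to $5$, with the unknown frontier as one of their motivations. Faster algorithms were given in \cite{Navarro}, and Jacobsen \cite{Jacobsen15} obtained very precise critical points by equating two eigenvalues on cylinders. Calculations at a given width can test one proposed equation at a time. Here we treat all widths together, and this allows us to exclude every polynomial equation.

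Give the weight $v$ to the edges of the horizontal lines of the kagome lattice, and the weight $u$ to the other, oblique, edges. Throughout we use
\begin{equation}\label{vars}
w=\frac{v}{q+v},\qquad z=w^2,\qquad s=\frac1z-1,\qquad \delta=(sq)^{-1/4},\qquad \eta=\frac1q=s\delta^4 .
\end{equation}

\begin{theorem}
There is a constant $C_0$ such that, over the region $\Omega=\{(q,v):C_0<v<q/C_0\}$, the critical frontier is the graph of a real analytic function $u_c(q,v)$ with the following properties.
\begin{enumerate}
\item[(a)] It has a convergent expansion $u_c=\delta^{-1}\bigl(1+\sum_{k\ge1}b_k(w)\delta^k\bigr)$ with $b_k\in\mathbb{Q}(w)$. If $n\ge3$ and $w_0^2$ is a primitive $3n$-th root of unity, then $b_k$ is regular at $w_0$ for $k<32n-8$, and $b_{32n-8}$ has a simple pole there.
\item[(b)] Let $\mathcal{D}=q\partial_q+v\partial_v$. No nonzero complex polynomial in $q,v,u_c,\mathcal{D}u_c,\dots,\mathcal{D}^ru_c$ vanishes on a nonempty open subset of $\Omega$, for any $r\ge0$. In particular the frontier is not algebraic.
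\item[(c)] For each $d$, there are only finitely many $q>C_0^2$ for which an arc of the curve $u=u_c(q,v)$ lies on an algebraic curve of degree at most $d$.
\end{enumerate}
\end{theorem}

For large $q$ the homogeneous critical point $u=v\sim\sqrt q$ lies over $\Omega$, so (b) applies to each of its neighbourhoods. The theorem does not decide whether the single curve $u=v$ on the frontier is algebraic. We know of no earlier proof that the frontier of a Potts ferromagnet on a periodic lattice is non-algebraic.

The idea of detecting non-solvability from the poles of an anisotropic series is due to Guttmann and Enting \cite{GE}. Rechnitzer \cite{Rechnitzer} made it rigorous for self-avoiding polygons; see also \cite{Li} on differential transcendence in the three-dimensional Ising model. A frontier presents an extra difficulty. It is defined by the equality of two free energies, whose poles may cancel. We show that certain poles appear in the disordered phase at a lower order than they can appear in the ordered one.

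In Sec.~\ref{method} we obtain the transfer matrices for all widths. In Sec.~\ref{largeq} we construct the frontier and express it through their dominant eigenvalues. Sec.~\ref{poles} locates the poles of these eigenvalues, and Sec.~\ref{trans} proves the theorem and treats related models. Sec.~\ref{conc} contains our conclusions. One explicit sum is evaluated in the Appendix.

\section{Recursive equation for kagome strips of any width}\label{method}

We number the horizontal lines (rows) by $j$, and the edges along each row by a time $t$. When $j+t$ is odd, the edges at time $t$ of rows $j$ and $j+1$ are joined to a central vertex by four oblique edges. These six edges form a \emph{bowtie}. Every edge belongs to exactly one bowtie.

\subsection{One bowtie}

We use the basis of non-crossing partitions that describe the connectivity of the last layer \cite{SS,ACRR}. The operator $C_j$ merges the blocks of $j$ and $j+1$. The operator $D_j$ makes $j$ a singleton, with a factor $q$ if it already was one. A horizontal edge acts as $v+D_j$. Put $P_j=D_j/q$ and
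\begin{gather*}
\nu=u^2v+2uv+u^2,\qquad \lambda=q+v+2u+\nu/q,\\
\omega=\frac{v+\nu/q}{\lambda},\qquad \theta=\frac{qu}{\nu},\qquad \xi=\frac{\nu^2}{q\lambda^2},\\
h(P)=\omega+(1-\omega)P,\qquad g(P)=1+\theta P .
\end{gather*}
The bowtie between rows $j$ and $j+1$ acts as $q\lambda^2B(P_j,C_j,P_{j+1})$, where
\begin{equation}\label{bowtie}
B(P,C,P')=h(P)h(P')+\xi\,g(P)g(P')\,(C-\eta)\,g(P)g(P').
\end{equation}

It suffices to check this in the spin basis for integer $q$. There $D$ is the all-ones matrix. If $E^a$ projects on the colour $a$, a triangle whose apex has colour $a$ acts as
\begin{align*}
(1+uE^a)(v+D)(1+uE^a)&=v+D+u(E^aD+DE^a)+\nu E^a\\
&=\lambda h(P)+\nu\,g(P)(E^a-\eta)g(P).
\end{align*}
Now take the tensor product of two triangles and sum over $a$, using $\sum_a(E^a-\eta)=0$ and $\sum_a(E^a-\eta)\otimes(E^a-\eta)=C-\eta$.

As a simple application take the strip of width $2$ in \cite{ACRR}, where a bowtie alternates with two bare edges. Eq.~(\ref{bowtie}) gives the entries $a_{12}=v^2(\nu+qu)^2$ and $a_{11}=q\lambda^2(q+v)^2-a_{12}/q$. For $u=v$ these are the polynomials listed there.

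\subsection{Free and wired strips}

Consider $L$ \emph{sites} $1,\dots,L$, and call the pair $(j,j+1)$ the \emph{link} $j$. For a non-crossing partition $\pi$, we write $i\sim j$ if $i$ and $j$ share a block, and $\rk\pi$ for $L$ minus the number of blocks. The partition into singletons is denoted by $0$. Define
\begin{equation}\label{XY}
X_i|\pi\rangle=|\pi\text{ with $i$ made a singleton}\rangle,\qquad
Y_j|\pi\rangle=\begin{cases}|\pi\rangle,&j\sim j+1,\\ \eta\,|C_j\pi\rangle,&\text{otherwise.}\end{cases}
\end{equation}

The \emph{free strip} consists of $L$ rows and the triangles on all their edges. Rescaling the basis by $q^{\rk\pi}$ turns $P_i$ and $C_j$ into $X_i$ and $Y_j$. So here we put
\[
B_j=B(X_j,Y_j,X_{j+1}),\qquad 1\le j<L .
\]
At a time when a boundary row is not in a bowtie, it receives the factor $h(X_i)$. (For the bare boundaries of \cite{ACRR}, replace $q\lambda h(X_i)$ by $v+qX_i$.)

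The \emph{wired strip} has rows $0,\dots,L$, and all edges outside it are open. We require the two ends of each edge of rows $0$ and $L$ to be connected within the triangle on that edge. This amounts to setting $P_0=P_L=0$. The sites are now the $L$ gaps between rows, and the state is the planar dual partition \cite{Kreweras}. Duality turns $C_{i-1}$ into $X_i$ and $P_j$ into $Y_j$. So here we put
\[
B_i=B(Y_{i-1},X_i,Y_i),\qquad 1\le i\le L,\qquad Y_0=Y_L=0 .
\]

In both cases let $\T_1$ and $\T_2$ be the layers made of the $B_j$ with odd and even $j$. One \emph{period} is $\T=\T_2\T_1$. If $\langle 1|$ sums all components, the partition functions for the times $0\le t<2M$ are
\begin{equation}\label{Zstrip}
Z^F=q^L(q^{L+1}\lambda^{2L})^M\langle1|\T_F^M|0\rangle,\qquad
Z^W=(q\lambda^2)^{LM}\langle1|\T_W^M|0\rangle,
\end{equation}
where the boundary cluster of the wired strip has weight $1$.

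Now write $u=b/\delta$ and keep $w$ fixed. Then $\omega,\theta,\xi$ are power series in $\delta$ and $b-1$. Their coefficients lie in $\mathbb{Q}(w)$ and have poles only at $0,\pm1$. At $\delta=0$,
\[
\omega=w,\qquad\theta=0,\qquad\xi=(1-z)b^4,
\]
and $|0\rangle$ is an eigenvector of $\T_F$ and of $\T_W$, with eigenvalues
\begin{equation}\label{zeroth}
1\qquad\text{and}\qquad[z+(1-z)b^4]^L .
\end{equation}
If also $b=1$, both matrices are triangular, with diagonal entries $z^{E(\pi)}$, where
\begin{equation}
E(\pi)=\#\{\text{non-singleton sites}\}-\#\{j:j\sim j+1\}.
\end{equation}
We have $E(\pi)\ge1$ for $\pi\ne0$. So for $0<w<1$ and $(\delta,b)$ near $(0,1)$ there are simple dominant eigenvalues $\Lambda^F_L$ and $\Lambda^W_L$, analytic in $(\delta,b)$.

\section{The critical frontier at large $q$}\label{largeq}

\begin{proposition}\label{P1}
For $C_0$ large, the frontier over $\Omega$ is the graph of
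\begin{equation}\label{uc}
u_c=q^{3/4}v^{-1/2}\,\zeta_c(\alpha_1,\alpha_2),\qquad \alpha_1=v^{-1/4},\quad\alpha_2=(v/q)^{1/4}.
\end{equation}
Here $\zeta_c$ is holomorphic in a polydisc of radius $\alpha_0>C_0^{-1/4}$, and $\zeta_c(0,0)=1$. For each fixed small $w>0$, the function $b=\delta u_c$ is a power series in $\delta$ with constant term $1$. With this $b$,
\begin{equation}\label{coex}
\lim_{L\to\infty}\frac1L\log\frac{\Lambda^W_L}{\Lambda^F_L}=0\qquad\text{at every order in }\delta .
\end{equation}
\end{proposition}

The proof uses the Pirogov--Sinai method \cite{PS}, \cite[Ch.~7]{FV}, which was applied to the random-cluster model in \cite{LMMRS}. We give the details because we need analyticity at the origin in both variables.

\subsection{Contours}

The two ground states are the empty configuration ($F$) and the full one ($W$). Change one of them on finitely many edges. Let $\Delta k,\Delta e_h,\Delta e_o$ be the changes in the numbers of finite clusters, open horizontal edges and open oblique edges. With $u=\zeta q^{3/4}v^{-1/2}$, the weight relative to the ground state is $\alpha_1^{p_1}\alpha_2^{p_2}\zeta^{\Delta e_o}$, where
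\[
p_1=-4\Delta k-4\Delta e_h-\Delta e_o,\qquad p_2=-4\Delta k-3\Delta e_o .
\]

Both exponents are nonnegative. Indeed, let $\mathcal F$ be a spanning forest all of whose trees are infinite. Then $\Delta k+\Delta e_{\mathcal F}\le0$, where $e_{\mathcal F}$ counts the open edges of $\mathcal F$. This is because opening $l$ edges of $\mathcal F$ in the empty state removes at least $l$ clusters, and closing $l$ of them in the full state creates at most $l$. The horizontal lines, together with the same one of the four oblique edges of every bowtie, form such a forest. So do the remaining edges. Summing over the four choices gives $p_1\ge0$ from the first kind of forest and $p_2\ge0$ from the second.

Next draw the loops that separate clusters from dual clusters, and let $\ell$ be their number. Euler's formula gives
\begin{equation}\label{euler}
p_{1,2}=-2\Delta\ell\mp(2\Delta e_h-\Delta e_o).
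\end{equation}
Each edge carries two loop segments. The \emph{elementary} loops, around an isolated vertex or inside an open triangle or hexagon, have $4$, $3$ and $6$ segments. Every other loop has at least $7$. For the outer boundary of a larger cluster, this holds because the cluster meets at least three lattice lines and has an open edge. For the outer boundary of a dual cluster, it holds because all kagome cycles shorter than $7$ are faces.

Give each segment the inverse length of its loop. An edge then receives $\frac14+\frac14=\frac13+\frac16=\frac12$ if both its loops are elementary, and at most $\frac12-\frac1{42}$ otherwise.

The bowties form a square lattice, whose plaquettes are the hexagons. Call a bowtie \emph{correct} if it and its eight neighbours are all empty or all full. A \emph{contour} $\gamma$ is a connected component of incorrect bowties, diagonal neighbours included, together with its configuration. Its type, $F$ or $W$, is the ground state just outside it, and $|\gamma|$ is its number of bowties.

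A loop that visits a correct bowtie is elementary, and $2e_h-e_o=0$ on such a bowtie. By (\ref{euler}), $p_1$ and $p_2$ are therefore sums of contributions $p_i(\gamma)$ of single contours. Each is the exponent of the configuration whose only contour is $\gamma$, so it is a nonnegative integer. Every incorrect bowtie has a non-elementary loop in itself or in a neighbour. Hence
\begin{equation}\label{peierls}
p_1(\gamma)+p_2(\gamma)\ge\frac{4|\gamma|}{9\cdot42}\ge\frac{|\gamma|}{100}.
\end{equation}

\subsection{Coexistence}

Given activities $K(\gamma)$, let $\Xi_\#(V)$ be the partition function of mutually non-adjacent contours of type $\#$ inside $V$. Let $\bar\#$ be the other type, and let $I_\gamma$ be the part of the interior of $\gamma$ that carries the opposite ground state. By the usual induction on $V$ \cite[Sec.~7.3]{FV}, $\Xi_\#(V)$ is the random-cluster partition function relative to the ground state $\#$, provided that
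\begin{equation}\label{act}
K(\gamma)=\alpha_1^{p_1}\alpha_2^{p_2}\,\zeta^{\pm4|I_\gamma|+r_\gamma}\,\frac{\Xi_{\bar\#}(I_\gamma)}{\Xi_\#(I_\gamma)} .
\end{equation}
The exponent of $\zeta$ is $\Delta e_o$. The upper sign is for type $F$, and $|r_\gamma|\le4|\gamma|$.

We use the following form of the cluster expansion \cite{KP}, \cite[Sec.~7.4]{FV}. Let $\kappa$ be large, and let $K$ be complex and translation invariant, with $\|K\|=\sup_\gamma e^{\kappa|\gamma|}|K(\gamma)|<1$. Then
\[
\log\Xi_\#(V)=|V|f_\#+\partial_\#(V).
\]
Both terms are holomorphic in $K$, $|f_\#|\le1$, and $|\partial_\#(V)|$ is at most the number of bowties adjacent to $V$. Removing some of the contours near the boundary changes $\log\Xi_\#$ by at most a constant times that number.

Put $\zeta=e^{(f_F-f_W)/4}$. The volume terms in (\ref{act}) cancel, leaving
\[
K(\gamma)=\alpha_1^{p_1}\alpha_2^{p_2}\exp\bigl[\tfrac14r_\gamma(f_F-f_W)+\partial_{\bar\#}(I_\gamma)-\partial_\#(I_\gamma)\bigr].
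\]
The bracket has modulus at most $4|\gamma|$. By (\ref{peierls}), if $|\alpha_1|,|\alpha_2|<\alpha_0$ with $\alpha_0$ small, the right side maps the unit ball holomorphically into the ball of radius $\frac14$. By Cauchy's estimate it is a contraction on the ball of radius $\frac12$. Its fixed point is holomorphic in $(\alpha_1,\alpha_2)$, real for real arguments, and zero at the origin. This defines $\zeta_c$.

For positive $\alpha_1,\alpha_2$ and $\zeta=\zeta_c$, the probability that $\gamma$ is an external contour is at most $K(\gamma)\le e^{-\kappa|\gamma|}$, for both boundary conditions. By the Peierls argument the wired measure percolates and the free one does not. So this point is critical.

After decreasing $\alpha_0$, the function (\ref{uc}) is strictly decreasing in $v$. Any point with $u\ne u_c(q,v)$ is then strictly above or strictly below a critical point in both coordinates. By monotonicity it is not critical.

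\subsection{Comparison with the strips}

Fixing $w$ fixes $\alpha_2$. We have
\[
\delta=\alpha_1\alpha_2^3(1+2\alpha_2^4)^{-1/4},\qquad b=\zeta_c\,(1+2\alpha_2^4)^{-1/4},
\]
so $b$ is a convergent series in $\delta$. Relative to their ground states, the partition functions (\ref{Zstrip}) are
\[
(\lambda/q)^{2LM}\langle1|\T_F^M|0\rangle,\qquad \zeta^{-4LM}(\lambda/q)^{2LM}\langle1|\T_W^M|0\rangle .
\]
In each strip the boundary bowties are restricted to a set of states that excludes the opposite ground state. The sets $I_\gamma$ therefore avoid them, and these quantities are $\Xi_F$ and $\Xi_W$ with some boundary contours removed. It follows that at $\zeta=\zeta_c$
\[
\frac1{LM}\log\frac{\langle1|\T_W^M|0\rangle}{\langle1|\T_F^M|0\rangle}=O\Bigl(\frac1L+\frac1M\Bigr),
\]
uniformly for complex $\delta$ in a fixed disc. At $\delta=0$, (\ref{zeroth}) gives $b=1$. Taking Taylor coefficients, then $M\to\infty$ and then $L\to\infty$ gives (\ref{coex}). This proves Proposition~\ref{P1}.

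\section{Poles of the dominant eigenvalues}\label{poles}

Fix $n\ge3$ and $w_0$ such that $w_0^2$ is a primitive $3n$-th root of unity. Let $\cO$ be the ring of rational functions of $w$ that are regular at $w_0$, and put $N=16n-4$.

\begin{proposition}\label{P2}
Let $b\in1+\delta\,\cO[\delta]$ and $L\ge4n$. The coefficients of $\delta^k$, $k\le2N$, in $\log\Lambda^F_L$ and $\log\Lambda^W_L$ lie in $\cO$, with one exception. The coefficient of $\delta^{2N}$ in $\log\Lambda^F_L$ has a simple pole at $w_0$ with residue $(L-4n+1)\varrho$, where $\varrho\ne0$ does not depend on $L$.
\end{proposition}

We first find the lowest order at which the eigenvector has a pole.

\subsection{Local expansion variables}\label{local}

Replace $\eta$ in the definition of $Y_j$ by an independent variable $\eta_j$, and introduce a variable $\mu_i$ for each site.
\begin{itemize}
\item In the free strip, replace the explicit $\eta$ in $B_j$ by $\eta_j$. Replace $\delta$ by $\mu_i$ in $h(X_i)$, and by $\mu_j$ in the $\xi$ and $\theta$ of $B_j$.
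\item In the wired strip, replace $\delta$ by $\mu_i$ in all scalar coefficients of $B_i$, including the explicit $\eta=s\delta^4$.
\end{itemize}
Within a layer the $B_j$ are applied in increasing order. The original matrices are recovered at $\eta_j=s\delta^4$, $\mu_i=\delta$.

Let $\psi$ be the dominant eigenvector, normalized by $\psi(0)=1$. For a monomial $m$ in the new variables, $\psi_m(\pi)$ denotes its coefficient in the component $\psi(\pi)$. Let $m_j$ be the exponent of $\eta_j$ in $m$, and $|m|_\mu$ the total exponent of the $\mu$'s. The \emph{degree} of the coefficient is
\[
\deg(m,\pi)=4\sum_jm_j+|m|_\mu-2\rk\pi .
\]

Expanding each $B_j$ into words writes $\T^M|0\rangle$ as a sum over \emph{histories}. We call a letter $X_i$ a \emph{cut} of site $i$, and a letter $Y_j$ a \emph{bond} on link $j$. A bond is \emph{effective} if it merges two blocks, in which case it carries a factor $\eta_j$. Where the $\mu$'s vanish, the weights are read from
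\begin{align}
B_j&=[w+(1-w)X_j][w+(1-w)X_{j+1}]+zs\,(Y_j-\eta_j)&&\text{(free)},\label{BF}\\
B_i&=z(1+rY_{i-1})(1+rY_i)+(1-z)X_i,\quad r=w^{-1}-1&&\text{(wired)}.\label{BW}
\end{align}
For $0<w<1$, and any initial vector $\chi$ that reduces to $|0\rangle$ when all the variables vanish,
\begin{equation}\label{limit}
\psi=\lim_{M\to\infty}\frac{\T^M\chi}{(\T^M\chi)(0)} .
\end{equation}
The convergence is uniform for small values of the variables, so it holds for each coefficient.

Let $c_j(\pi)$ be the number of blocks that have sites on both sides of link $j$. Only an effective bond on that link can increase $c_j$, and only by one. So $\psi_m(\pi)\ne0$ requires $m_j\ge c_j(\pi)$ for all $j$. Since $\rk\pi\le\sum_jc_j$, all nonzero coefficients other than $\psi(0)=1$ have positive degree, and there are finitely many of each degree.

Write $\T=\operatorname{diag}(z^{E(\pi)})+\T'$, where $\T'$ raises the degree. The equations
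\begin{equation}\label{rec}
\Lambda=1+(\T'\psi)(0),\qquad (1-z^{E(\pi)})\,\psi(\pi)=(\T'\psi)(\pi)-(\Lambda-1)\psi(\pi)
\end{equation}
determine all coefficients recursively as rational functions of $w$.

At $\eta_j=0$ the strip splits into two independent strips, so $\psi$ and $\Lambda$ factorize. This has two consequences. First, each monomial of $\log\Lambda$ is supported on an interval, all of whose links have $m_j\ge1$. Its coefficient depends on the position of the interval only through parity. Hence
\begin{equation}\label{affine}
[\delta^k]\log\Lambda_L\ \text{ is an affine function of $L$ for large even $L$.}
\end{equation}
Second, if $m_j=c_j(\pi)$, then in computing $\psi_m(\pi)$ we may set $\eta_j=0$ in the denominator of (\ref{limit}), which then factorizes at link $j$.

Call $\psi_m(\pi)$ a \emph{first pole} if it is not in $\cO$, while all coefficients of lower degree are. By (\ref{rec}) its pole is simple and $E(\pi)$ is a positive multiple of $3n$. Moreover $m$ is supported on an interval with $m_j\ge1$ on all its links. Otherwise $\psi_m(\pi)$ would be a product of two coefficients of lower degree.

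\subsection{Two cancellations}

\begin{lemma}\label{L1}
Suppose that each of the two links at site $i$ carries at most one effective bond, and that the final block of $i$ contains a site to the left of $i$. Then $i$ is not cut after the first bond on link $i-1$. The mirror statement also holds.
\end{lemma}

\begin{proof}
The first bond on link $i-1$ is effective, so $c_{i-1}$ cannot increase afterwards. It is positive at the end, so it stays positive. Just after a later cut of $i$, the block crossing link $i-1$ would also cross link $i$. Both effective bonds would then have been used, and $i$ would remain a singleton.
\end{proof}

\begin{lemma}\label{L2}
In the free strip, suppose that $i$ is a singleton of $\pi$ and $i-1\sim i+1$. Suppose that $m_j\le1$ for $i-2\le j\le i+1$, and that $m$ contains none of $\mu_{i-1},\mu_i,\mu_{i+1}$. Then $\psi_m(\pi)$ is not a first pole.
\end{lemma}

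\begin{proof}
Links $i-1$ and $i$ each carry one effective bond, so the scalar term $-zs\eta_j$ of (\ref{BF}) does not occur on them. Fix the whole history except for the bonds on these two links and the cuts of $i$. By Lemma~\ref{L1}, link $i-1$ can be used only after the last cut of site $i-1$, and link $i$ only after the last cut of site $i+1$. A lost connection cannot be restored, so no cut of $i$ can separate two of these bonds. These choices do not affect which of the other bonds are effective.

At a given time, let $\Phi_-$, $\Phi_+$ and $\Psi$ be the total weights of the choices in which only link $i-1$, only link $i$, or both have been used, and $i$ has not been cut since. Let $\Gamma$ be the weight of those in which both were used and $i$ was then cut. The choices with no bond have total weight $1$. By (\ref{BF}), a step at which link $i-1$ can be used acts by
\[
\Phi_-\to\frac{\Phi_-}w+ws,\quad \Phi_+\to w\Phi_+,\quad \Psi\to\frac\Psi w+ws\,\Phi_+,\quad \Gamma\to\Gamma+(1-w)\Psi .
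\]
This preserves the relation $\Gamma=w\Psi-\Phi_-\Phi_+$, and so does the mirror step. The relation holds trivially until both links can be used. It therefore holds at the end.

Now sum over the rest of the history, and divide by the factorized denominator of (\ref{limit}). We obtain
\[
\psi_m(\pi)=w\,\psi_m(C_i\pi)-\psi_{m'}(\pi')\,\psi_{m''}(\pi'').
\]
Here $(m',\pi')$ and $(m'',\pi'')$ are the restrictions of $(m,C_i\pi)$ to the sites $\le i$ and $\ge i$, completed by singletons. The three coefficients on the right have lower degree.
\end{proof}

\begin{lemma}\label{L3}
In the wired strip, suppose that $c_j(\pi)=0$ and that neither $j$ nor $j+1$ is a singleton. Suppose that $m_{j-1}=m_j=m_{j+1}=1$, and that $m$ contains neither $\mu_j$ nor $\mu_{j+1}$. Then $\psi_m(\pi)$ is not a first pole.
\end{lemma}

\begin{proof}
By Lemma~\ref{L1}, site $j$ is \emph{frozen}, that is, never cut, from the first bond on link $j-1$ onward. Likewise $j+1$ is frozen from the first bond on link $j+1$. Fix the history except for the cuts of these two sites and the bonds on link $j$. The factors $z$ of frozen sites are included in the fixed part.

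To first order in $\eta_j$, let $\Psi$ be the weight of the choices in which $j\sim j+1$ at the current time. Let $H$ be the weight of those in which this connection was made and then lost. We take $\chi=(1+wY_j)|0\rangle$, so that $\bar\Psi=\Psi-w$ starts at $0$. Each step applies one of $B_j,B_{j+1}$. By (\ref{BW}) it acts as
\begin{align*}
\bar\Psi&\to w\bar\Psi,& H&\to H+(1-z)(\bar\Psi+w)&&\text{if its site is not frozen},\\
\bar\Psi&\to(\bar\Psi+1-z)/w,& H&\to H&&\text{if its site is frozen}.
\end{align*}
Let $k$ and $k'$ be the numbers of frozen steps of the sites treated first and second in a period. For either sign of $k-k'$ the final values are
\begin{gather*}
H(k,k')=w(1-z)(2M-k-k')+\frac{(1-z)^2}{2w}(k-k')(k-k'+1),\\
\bar\Psi(k,0)=k(1-z),\qquad \bar\Psi(0,k')=k'(1-z)/w .
\end{gather*}
The denominator of (\ref{limit}) contains the factor $1+\eta_jH(0,0)$, so $H$ enters through $\hat H=H-H(0,0)$. We have
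\[
\hat H(k,k')=\hat H(k,0)+\hat H(0,k')-\bar\Psi(k,0)\bar\Psi(0,k').
\]
Write $m=m'\eta_jm''$, and let $\pi',\pi''$ be the left and right parts of $\pi$, completed by singletons. Summing over the rest of the history gives
\begin{align*}
\psi_m(\pi)={}&\psi_{m'\eta_j}(\pi')\,\psi_{m''}(\pi'')+\psi_{m'}(\pi')\,\psi_{\eta_jm''}(\pi'')\\
&-\bigl[\psi_{m'\eta_j}(C_j\pi')-w\psi_{m'}(\pi')\bigr]\bigl[\psi_{\eta_jm''}(C_j\pi'')-w\psi_{m''}(\pi'')\bigr].
\end{align*}
Again all coefficients on the right have lower degree.
\end{proof}

\subsection{The degree of a first pole}

Let $\pi^*$ be the partition of $4n$ consecutive sites made of $n$ consecutive copies of $\{1,4\}\{2,3\}$. Let $m^*$ contain $\eta_j^2$ for the middle link of each copy, $\eta_j$ for each other link between these sites, and no $\mu$. Then $E(\pi^*)=3n$ and $\deg(m^*,\pi^*)=N$.

\begin{lemma}\label{L4}
In the wired strip a first pole has degree greater than $N$. In the free strip it has degree at least $N$, with equality only for translates of $(m^*,\pi^*)$.
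\end{lemma}

\begin{proof}
Split the supporting interval into \emph{pieces} at the links with $c_j=0$, which we call \emph{junctions}. Join consecutive elements of each block by arcs. For a piece define
\[
a=\sum_{\text{arcs}}(2\cdot\text{length}-1),\qquad
\varepsilon=|m|_\mu+4\!\!\sum_{\text{inner links}}\!\!(m_j-c_j)+2\!\!\sum_{\text{adjacent junctions}}\!\!(m_j-1),
\]
where $|m|_\mu$ now counts only the sites of the piece. Then $\varepsilon$ is a nonnegative integer and
\begin{equation}\label{count}
\deg(m,\pi)+4=\sum_{\text{pieces}}(2a+4+\varepsilon).
\end{equation}

A piece with one site has $a=E=0$. In any other piece one block contains both ends, and $a\ge1$. Call an arc long if its length is at least $2$. Then $E-1$ is the number of long arcs plus the number of other non-singleton blocks. Each of these blocks lies directly under a long arc. A long arc with $l$ of them directly under it has length at least $2l+1$. It therefore contributes at least $3+3l$ to $a$, unless $l=1$ and its length is $3$. In that case it contributes $5$, and the short arc under it contributes $1$. Hence
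\[
a\ge3(E-1).
\]
The same description shows that $(E,a)=(2,3)$ only for $\{1,3\}\{2\}$, and that $(E,a)=(3,6)$ only for $\{1,3,5\}\{2\}\{4\}$ and $\{1,4\}\{2,3\}$.

In the free strip, Lemma~\ref{L2} forces $\varepsilon\ge1$ for the first two of these three pieces. So $2a+4+\varepsilon$ is at least $4,6,11,16$ for $E=0,1,2,3$, and at least $6E-2$ for $E\ge4$. Thus $2a+4+\varepsilon\ge\frac{16}3E$, with equality only for $\{1,4\}\{2,3\}$ and $\varepsilon=0$. Since $E(\pi)\ge3n$, the claim follows from (\ref{count}).

In the wired strip, call an end of a piece \emph{spoiled} if the piece has one site, or the end site carries a $\mu$, or one of the two links at that site has $m_j\ge2$. By Lemma~\ref{L3} every junction is next to a spoiled end. For each piece,
\[
2a+4+\varepsilon\ge\tfrac{11}2E-1+\#\{\text{spoiled ends}\}.
\]
This is clear for one site. For other pieces $2a+4\ge\frac{11}2E-1$, and $\varepsilon$ is at least the number of spoiled ends. There is one junction fewer than there are pieces. So (\ref{count}) is at least $\frac{33}2n-1$, which exceeds $16n$ for $n\ge3$.
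\end{proof}

\subsection{The pole that survives}

\begin{lemma}\label{L5}
In the free strip of width $4n$, the coefficient $\psi_{m^*}(\pi^*)$ has a simple pole at $w_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L1}, each end site of a piece is frozen from the first bond on its inner link. This bond is in a layer $\T_1$, so the site is frozen for a whole number $k\ge1$ of periods. Once these numbers are given, the pieces and the junctions can be summed independently:
\begin{equation}\label{chain}
\psi_{m^*}(\pi^*)=\sum_{k_i,k_i'\ge1}\ \prod_{i=1}^nG(k_i,k_i')\prod_{i=1}^{n-1}\hat H(k_i',k_{i+1}).
\end{equation}
Here $G$ is the weight of a piece, including the factors $z^{k+k'}$ of its frozen ends. As in Lemma~\ref{L3}, $\hat H=H-H(0,0)$ is the normalized weight of a junction.

To find $\hat H$, take $\chi=\prod_{i=1}^{n-1}(1+Y_{4i})|0\rangle$, so that $\Psi$ starts at $1$ on each junction. We include the scalar term of (\ref{BF}) in $H$. A period in which $f$ of the two sites are not frozen acts by
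\[
\Psi\to z^{f-1}\Psi+sw^f,\qquad H\to H+(1-z^f)\Psi-sw^f .
\]
While $f=2$ we have $\Psi=1$, and $H$ gains $sz^2$ per period. In the $l$-th period with $f=1$ it gains $s[z-w+(l-1)w(1-z)]$. With $f=0$ it gains $-s$. Therefore
\begin{equation}\label{Hhat}
\hat H=\frac s2\Bigl[w(1-z)(k-k')^2-(1+z^2)(k+k')+(1-w)^2(1-w-w^2)\,|k-k'|\Bigr].
\end{equation}

The function $\hat G(x,y)=\sum G(k,k')x^ky^{k'}$ is computed in the Appendix. With $A=zx$, $A'=zy$, $Q=AA'$ and $\Pi=(1-A)(1-A')$,
\begin{equation}\label{Ghat}
\hat G=\frac{s^4(1-w)^2z^2Q^2\,\bigl\{(1+w)^2[(1-2w)Q+w(2-w)]-2w(1-z)\Pi\bigr\}}{(1-z)(1-zxy)(1-z^3xy)\,\Pi^2}.
\end{equation}
On the curve $z^3xy=1$, the product $(1-z^3xy)\hat G$ takes the value
\begin{equation}\label{Res}
R(A)=s^4z(1-w)^2\,\frac{2w^3\Pi-(1-z)^2}{(1-z^2)\,\Pi^2},\qquad \Pi=(1-A)\Bigl(1-\frac1{zA}\Bigr).
\end{equation}

We do the sums in (\ref{chain}) from left to right. Say that an $\cO$-valued sequence has \emph{type} $l$ and \emph{top coefficient} $\tau\in\cO$ if, for large $k$, it equals
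\[
\tau z^{lk}+\sum_{0\le j<l}p_j(k)z^{jk},\qquad p_j\in\cO[k].
\]
We start from the constant sequence $1$, of type $0$. Note that $1-z^j$ is a unit of $\cO$ for $0<|j|<3n$.

Sum a sequence of type $3i<3n$ against $G$. The generating function of the result is an $\cO$-linear combination of $x$-derivatives of $\hat G$ at $x=0$ and at $x=z^j$, $0\le j\le3i$. Up to units, its denominator is a product of factors $1-z^ly$ with $1\le l\le3i+3$. The last of these occurs only once, and only in the term $\tau\hat G(z^{3i},y)$. Partial fractions stay within $\cO$. So the result has type $3i+3$, has no term with $j=0$, and has top coefficient $\tau R(z^{3i+1})$.

Next sum a sequence of type $3i<3n$, with no term $j=0$, against $\hat H$. The polynomial part of (\ref{Hhat}) gives an element of $\cO[k']$. For the remaining part we use
\[
\sum_{k\ge1}x^k|k-k'|=\frac{2x^{k'+1}}{(1-x)^2}+\frac{k'x}{1-x}-\frac{x}{(1-x)^2}
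\]
and its $x$-derivatives. The type is unchanged, and this formula gives the new top coefficient.

In the last sum, over $k_n'$, only the top term can produce a pole. Hence, modulo $\cO$,
\begin{equation}\label{product}
\psi_{m^*}(\pi^*)\equiv\frac{z^{3n}}{1-z^{3n}}\prod_{i=0}^{n-1}R(z^{3i+1})\prod_{i=1}^{n-1}\frac{s(1-w)^2(1-w-w^2)\,z^{3i}}{(1-z^{3i})^2}.
\end{equation}

It remains to see that no factor vanishes at $w_0$. The polynomial $1-w-w^2$ has no root on the unit circle. In $R(z^{3i+1})$, the number $\Pi=(1-z^{3i+1})(1-z^{-3i-2})$ is a nonzero algebraic integer. If $R$ vanished, then $2$ would divide $(1-z)^2$ in the ring of algebraic integers. But $1-z$ divides $1-z^n$, which divides $3$ because $z^n$ is a primitive cube root of unity. So $2$ would divide $9$, which is false.
\end{proof}

\subsection{From the eigenvector to the eigenvalue}

We now prove Proposition~\ref{P2}, by the argument behind Wigner's $2n+1$ rule in perturbation theory. Restore $\eta_j=s\delta^4$ and $\mu_i=\delta$, and use the basis $\delta^{2\rk\pi}|\pi\rangle$. In this basis $\T$ has entries in $\cO[[\delta]]$ and is diagonal at $\delta=0$. The coefficient $\psi^{(k)}$ of $\delta^k$ in $\psi$ collects the coefficients of degree $k$, multiplied by powers of $s$.

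The operators $X_i$ and $Y_j$ are symmetric for the bilinear form
\[
\langle\pi,\pi'\rangle=q^{\rk\pi+\rk\pi'-\rk(\pi\vee\pi')},
\]
which comes from the scalar product of the spin basis. Here $\pi\vee\pi'$ is the finest partition coarser than both. By (\ref{bowtie}), $\T_1$ and $\T_2$ are symmetric too. So $\T$ is symmetric for $(\phi,\phi')=\langle\phi,\T_1\phi'\rangle$. In the new basis this form has entries in $\cO[[\delta]]$. At $\delta=0$ it is diagonal, its entries $g_\pi$ are products of powers of $s$ and $w$, and $g_0=1$.

Let $\phi=\sum_{k<N}\psi^{(k)}\delta^k$. By Lemma~\ref{L4} its coefficients lie in $\cO$. Symmetry and $\T\psi=\Lambda\psi$ give
\[
\Lambda\,(\phi,\phi)=(\phi,\T\phi)+\bigl(\psi-\phi,(\Lambda-\T)(\psi-\phi)\bigr).
\]
Since $(\phi,\phi)=1+O(\delta)$, the coefficients of $\log\Lambda$ below order $2N$ lie in $\cO$, and
\[
[\delta^{2N}]\log\Lambda\equiv\sum_\pi g_\pi\,(1-z^{E(\pi)})\,\psi^{(N)}(\pi)^2\pmod{\cO}.
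\]

For the wired strip the right side lies in $\cO$, by Lemma~\ref{L4}. For the free strip only the $L-4n+1$ translates of $\pi^*$ can contribute a pole. By factorization, each contributes the polar part found in a strip of width $4n$, whose transfer matrix is $\T_2\T_1$ or $\T_1\T_2$ according to parity. These two matrices have the same eigenvalues, so all contributions are equal. By Lemma~\ref{L5} each is a simple pole with nonzero residue. This proves Proposition~\ref{P2}.

\section{Transcendence of the frontier}\label{trans}

\subsection{Proof of the theorem}

Let $b=\delta u_c=1+\sum_{k\ge1}b_k\delta^k$, and let $b_{<k}$ be its truncation below order $k$. By (\ref{zeroth}) and (\ref{coex}),
\begin{equation}\label{bk}
4(1-z)\,b_k=\lim_{L\to\infty}\frac1L\,[\delta^k]\log\frac{\Lambda^F_L}{\Lambda^W_L}\bigg|_{b=b_{<k}} .
\end{equation}
By (\ref{affine}) the limit is the slope of an affine function, so it is determined by two finite widths. Induction gives $b_k\in\mathbb{Q}(w)$. A second induction, using Proposition~\ref{P2}, shows that $b_k\in\cO$ for $k<2N$, and that $4(1-z)b_{2N}$ has a simple pole with residue $\varrho$. Since $2N=32n-8$, this is part (a).

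Let $\mathcal R=\mathbb{C}[w,w^{-1},(1-w^2)^{-1}]$ and $\vartheta=\delta\,\partial_\delta$. We claim that there is no equation
\begin{equation}\label{ade}
\mathcal P(b,\vartheta b,\dots,\vartheta^rb)=0,\qquad 0\ne\mathcal P\in\mathcal R[[\delta]][y_0,\dots,y_r].
\end{equation}
We use the classical recursion of Hurwitz \cite{Hurwitz}. Take $\mathcal P$ of least total degree. Then its partial derivatives $\partial\mathcal P/\partial y_j$ do not all vanish at $b$. Let $\delta^e$ be the lowest power that occurs in any of them, and let $\phi_j(w)$ be their coefficients at this order. For $k>e$, Taylor's formula gives
\[
b_k\sum_j\phi_j(w)\,k^j=-[\delta^{k+e}]\,\mathcal P(b_{<k},\dots,\vartheta^rb_{<k})\in\mathcal R[b_1,\dots,b_{k-1}].
\]
For large $k$ the sum on the left is a nonzero rational function with a bounded number of zeros. So $b_k$ has a bounded number of poles that are not poles of earlier coefficients. But by (a), $b_{32n-8}$ has at least $2\varphi(3n)$ such poles, where $\varphi$ is Euler's function. This is unbounded, which proves the claim.

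A relation as in (b) would extend to all of $\Omega$ by analyticity. The derivation $\mathcal D$ fixes $w$ and equals $-\vartheta/4$. Substituting $q=1/(s\delta^4)$, $v=qw/(1-w)$ and $u_c=b/\delta$, and multiplying by a power of $\delta$, we would obtain an equation (\ref{ade}). This proves (b).

For (c), let $\partial$ be the derivative in $w$ at fixed $q$. It acts on the field $\mathbb{C}(w)((\delta))$, with $\partial\delta=-s'\delta/(4s)$. Its field of constants is $\mathbb{C}((\eta))$, because $s^{k/4}$ is rational only when $4$ divides $k$. Let $W_d$ be the Wronskian, with respect to $\partial$, of the monomials $v^iu_c^j$ with $i+j\le d$. If $W_d$ were identically zero, these monomials would be linearly dependent over $\mathbb{C}((\eta))$. This would give an equation (\ref{ade}) with $r=0$.

So $W_d$ is a nonzero meromorphic function on the polydisc of Proposition~\ref{P1}. Fix $\alpha_2\in(C_0^{-1/4},\alpha_0)$ such that $W_d(\cdot,\alpha_2)$ is not identically zero. It has finitely many zeros with $|\alpha_1|\le C_0^{-1/4}$. For each $q$ as in (c), $W_d$ vanishes along the whole curve at that $q$, so $\alpha_1=q^{-1/4}/\alpha_2$ is one of these zeros. This proves (c).\qed

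\subsection{Further examples}

The diced lattice is the planar dual of the kagome lattice. Duality exchanges the free and wired measures and replaces $(u,v)$ by $(q/u,q/v)$ \cite{Wu82,Grimmett}. This map is birational, so the frontier of the two-coupling diced lattice is not algebraic. Its critical curve at fixed $q$ is also non-algebraic for all but countably many large $q$.

Consider next the kagome lattice with three directional couplings \cite{Wu79}, or with six independent couplings per bowtie \cite{JS12}. Suppose that a nonzero polynomial in $q$ and the $v_i$ vanishes on its frontier. Divide it by the highest possible power of $v_i-v_j$, where $i$ and $j$ label two edges that are equivalent in our model. The threshold $\beta_c$ is continuous in the positive couplings, since it is monotone and homogeneous of degree $-1$. So the quotient still vanishes on the whole frontier, and its restriction to $v_i=v_j$ is nonzero. Repeating this step produces a polynomial that contradicts (b). These frontiers are therefore not algebraic either. In particular, no critical polynomial on a finite basis, however large, is exact for them.

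\section{Conclusions and perspectives}\label{conc}

The transfer matrices of free and wired kagome strips of every width are built from one local operator. Their dominant eigenvalues determine the critical frontier at large $q$. At the primitive $3n$-th roots of unity, $n\ge3$, the first pole of the free strip comes from a single connectivity state, and the wired strip has no pole at that order to cancel it. The frontier inherits these poles. It is consequently neither algebraic nor differentially algebraic.

Two questions remain open. A non-algebraic surface can contain algebraic curves, as the Ising section $q=2$ shows. So we have not settled the homogeneous curve $u=v$. Nor have we settled any prescribed value of $q$, such as $q=1$ or $q=3$. It would also be interesting to apply the method to other unsolved planar lattices, where the same kind of local cancellation may separate algebraic frontiers from transcendental ones.

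\section*{Appendix}

We derive (\ref{Ghat}). Label the sites of a piece $1,2,3,4$. Links $1$ and $3$ act at even times and link $2$ at odd times. Since $m_j=c_j(\pi^*)$ on these links, every effective bond raises $c_j$, and no $c_j$ ever decreases. Shift time so that the first bond on link $2$ is at time $-1$, and let the last step be $2p-1$.

The second effective bond on link $2$ must create a new crossing block. So sites $2$ and $3$ are both cut before it. Let $t,t'\ge0$ be their first cuts after time $-1$. The first crossing block must survive the cut at $t$. So the first bond on link $1$ occurs at a time $2l<t$, site $2$ is not cut between $2l$ and $t$, and $k=p-l$. Link $1$ has no bond after $t$. The same holds for site $3$ and link $3$. Link $2$ has no bond between $\min(t,t')$ and its second effective bond, and after that bond sites $2$ and $3$ are never cut.

All remaining choices are unconstrained. A site that may be cut has total weight $1$ per step, and a site that may not has weight $w$. An effective bond has weight $s$, and an optional one gives the factor $1+s=1/z$.

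Of the factor $A^kA'^{k'}$ we first set aside $Q^p$. Put $j=\lceil t/2\rceil$. Site $2$ and link $1$ then contribute $s(1-w)F(t)$, where
\begin{gather*}
F(t)=\sum_{l<j}A^{-l}z^{-(j-1-l)}w^{t-\min(2l,-1)}=w^t\Bigl[\frac{Az^{1-j}}{1-A}+w\,d_j\Bigr],\\
d_j=\sum_{l=0}^{j-1}A^{-l}z^{-(j-1-l)} .
\end{gather*}
Primes will denote the same expressions with $A'$ in place of $A$. Up to time $\min(t,t')$, link $2$ contributes $sz^{-\lfloor\min(t,t')/2\rfloor}$. Let its second effective bond be at time $2i-1$, and put $\rho=zQ$. The rest of the history contributes
\[
\sum_{i>\lceil\max(t,t')/2\rceil}\ \sum_{p\ge i}sz\,z^{p-i}Q^p=\frac{s\rho\,Q^{\lceil\max(t,t')/2\rceil}}{(1-Q)(1-\rho)} .
\]

Let $S(t)=\sum_{0\le l\le t}z^{-\lfloor l/2\rfloor}F(l)$. Induction, using $Ad_{j+1}=d_j+Az^{-j}$, gives
\[
S(2j-1)=\frac{w(A+w)\,d_j}{1-A},\qquad S(2j)=\frac{w(d_j+wA\,d_{j+1})}{1-A}.
\]
Group the terms according to $\max(t,t')$. Apart from a common factor, the group with maximum $t$ is $z^{\lfloor t/2\rfloor}Q^{\lceil t/2\rceil}[SS'(t)-SS'(t-1)]$. Summation by parts yields
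\[
\hat G=\frac{s^4(1-w)^2\rho}{(1-Q)(1-\rho)}\sum_{j\ge0}\rho^j\bigl[s\,SS'(2j-1)+(1-Q)\,SS'(2j)\bigr].
\]
For $0<w<1$ these series converge in a neighbourhood of $|x|,|y|\le1$. Thus $G$ decays exponentially, which also justifies the limit $M\to\infty$ in (\ref{chain}).

The remaining sums are geometric. With $\Delta=(1-z)(1-Q/z)\Pi$,
\[
\sum_j\rho^jd_{j+1}d'_{j+1}=\frac1\rho\sum_j\rho^jd_jd'_j=\frac{1-Q}\Delta,\qquad
A\sum_j\rho^jd_{j+1}d'_j=\frac{Q[z-Q+(1-z)A]}\Delta .
\]
So the sum over $j$ in $\hat G$ equals $\rho(1-Q)/(\Pi\Delta)$ times
\[
(1-z)(A+w)(A'+w)+2z(1-Q)+w\bigl[2z-2Q+(1-z)(A+A')\bigr].
\]
Substituting $A+A'=1+Q-\Pi$ turns this into the expression in braces in (\ref{Ghat}). At $Q=1/z$ it equals $s[(1-z)^2-2w^3\Pi]$, which gives (\ref{Res}).

As a check, (\ref{Ghat}) gives $\hat G(1,1)=3z^3/(1+z+z^2)$. The same value follows by solving the eigenvector equations for $L=4$ directly, at lowest order.

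\end{document}
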